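\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\T}{{\mathcal T}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Gauss}{{}_2F_1}
\newcommand{\aand}{\quad\text{and}\quad}

\begin{document}

\title[Inverse coefficients and Krivine rounding]
{Inverse coefficients of odd hypergeometric functions and Krivine rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the signs of the Taylor coefficients of the inverse of
$f(z)=z\,\Gauss(\frac{1-a}2,\frac{1-b}2;\frac r2+1;z^2)$ for $0\le a,b\le1.$
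These coefficients govern Krivine rounding of rank $r$ for the
$\ell_p\to\ell_q$ operator norm.
For $r=1$ we prove a sign pattern modulo $4$, and deduce the conjecture of
Bhattiprolu, Ghosh, Guruswami, Lee and Tulsiani that the rounding is
least efficient in Krivine's original case $(p,q)=(\infty,1).$
For every $r\ge2$ we prove that all coefficients after the first are nonpositive.
For $a=b=0$ this was proved by Haagerup when $r=2$ and by Friedland, Lai and Lim
when $r=4.$
\end{abstract}

\maketitle

\section{Introduction and main results}

The Gaussian hypergeometric function
$$
\Gauss(\alpha,\beta;\gamma;z)=\sum_{n=0}^\infty\frac{(\alpha)_n(\beta)_n}{(\gamma)_n\,n!}z^n,
\quad |z|<1,
$$
will be regarded as an analytic function on $\Lambda=\C\setminus[1,+\infty).$
Throughout the paper $0\le a,b\le 1,$ $r\ge1,$ and
\begin{gather*}
\alpha=\frac{1-a}2,\quad \beta=\frac{1-b}2,\quad \gamma=\frac r2+1,\\
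\sigma=a+b,\quad \mu=ab,\quad \kappa=(1-a)(1-b),\quad \tau=1-\kappa=\sigma-\mu.
\end{gather*}
We are concerned with the odd function
$$
f(z)=z\,\Gauss(\alpha,\beta;\gamma;z^2)=z+f_3z^3+f_5z^5+\cdots
$$
and with its inverse near the origin,
$$
\varphi(w)=w+c_3w^3+c_5w^5+\cdots.
$$
For instance, $\varphi(w)=\sin w$ when $r=1$ and $a=b=0,$ and $\varphi(w)=w$ when $\kappa=0.$
We denote by $\rho=\rho_r(a,b)\in(0,1]$ the root of the equation
$$
\hat\varphi(\rho)=1,\quad\text{where}\quad \hat\varphi(w)=w+|c_3|w^3+|c_5|w^5+\cdots.
$$
Its existence follows from Lemma \ref{lem:slit} below.

The number $\rho$ arises in inequalities of Grothendieck type.
Let $1\le q\le2\le p\le\infty,$ let $p^*,q^*$ be the conjugate exponents, and put
$a=p^*-1$ and $b=q-1.$
For a real matrix $M$ and a positive integer $r,$ set
$$
\|M\|_{(r)}=\sup\Big\{\sum_{i,j}M_{ij}\langle u_i,v_j\rangle:\ u_i,v_j\in\R^r,\
\|(|u_i|)\|_{q^*}\le1,\ \|(|v_j|)\|_p\le1\Big\}.
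$$
Thus $\|M\|_{(1)}$ is the norm of $M:\ell_p\to\ell_q,$ while
$\|M\|_{(\infty)}=\sup_r\|M\|_{(r)}$ is the value of Nesterov's convex relaxation
\cite{Nes} of that norm.
Let $K_r(p,q)$ be the least constant such that
$\|M\|_{(\infty)}\le K_r(p,q)\|M\|_{(r)}$ for all $M.$
In particular, $K_1(\infty,1)$ is the real Grothendieck constant $K_G.$
Write $N_r(s)=(\E|g|^s)^{1/s}$ for a standard Gaussian vector $g$ in $\R^r.$
Krivine's rounding method gives
\begin{equation}\label{eq:round}
K_r(p,q)\le\frac{r}{\rho_r(a,b)\,N_r(p^*)\,N_r(q)}
\end{equation}
(see Lemma \ref{lem:round}).
For $r=1$ and $a=b=0$ we have
$$
\rho_1(0,0)=L:=\log(1+\sqrt2)=0.8813\ldots,
$$
and \eqref{eq:round} is Krivine's bound $K_G\le\pi/(2L)$ \cite{Kri}.
Bhattiprolu, Ghosh, Guruswami, Lee and Tulsiani proved \eqref{eq:round} for $r=1$
and derived the following estimate.

\begin{Thm}[\cite{BGGLT}]\label{ThmA}
There is a constant $\varepsilon_0\le0.00863$ such that
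$$
K_1(p,q)\le\frac{1+\varepsilon_0}{L\,N_1(p^*)\,N_1(q)},\quad 1\le q\le2\le p\le\infty.
$$
\end{Thm}

As they point out, it is NP-hard to approximate the $\ell_p\to\ell_q$ norm within a factor
smaller than $1/[N_1(p^*)N_1(q)],$ so only the factor $(1+\varepsilon_0)/L$ is in question.
They conjectured that $\varepsilon_0$ can be dropped, in the form of an affirmative answer
to the next problem \cite[\S1.2]{BGGLT}.

\begin{prob}\label{prob:1}
Is $\rho_1(a,b)\ge L$ for all $0\le a,b\le1$?
\end{prob}

Their approach is to compare $\varphi$ with the sine through the inequalities $c_k\le0$
for $k\equiv3$ and $c_k\le1/k!$ for $k\equiv1\pmod 4.$
These are verified in \cite{BGGLT} by computer for finitely many $k,$ and the loss
$\varepsilon_0$ comes from the remaining coefficients.
Our first result gives the inequalities for all $k,$ in a stronger form.

\begin{thm}\label{thm:one}
Let $r=1$ and $d_k=k!\,c_k.$ Then the following hold.
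\begin{enumerate}
\item[(I)] $d_k\le0$ if $k\equiv3\pmod4,$ and $d_k\le\max\{d_5,0\}\le1$ if
$k\equiv1\pmod4$ and $k\ge5.$
\item[(II)] $c_k\le0$ for all $k\ge3$ if and only if $1-7(a+b)+9ab\le0.$
\end{enumerate}
\end{thm}

This settles Problem \ref{prob:1} with room to spare.

\begin{thm}\label{thm:rho}
For $0\le a,b\le1$ we have $\rho_1(a,b)\ge L+\tau/40.$ Consequently,
$$
K_1(p,q)\le\frac{1}{(L+\tau/40)\,N_1(p^*)\,N_1(q)},\quad \tau=1-(2-p^*)(2-q).
$$
\end{thm}

Note that $\tau=0$ only for $(p,q)=(\infty,1).$
At that point Theorem \ref{thm:rho} is Krivine's bound, which Braverman, Makarychev,
Makarychev and Naor \cite{BMMN} showed is not sharp; for recent quantitative improvements
see \cite{Saha} and \cite{HJM2}.
The two facts together allow $\varepsilon_0$ to be taken negative.

\begin{cor}\label{cor:neg}
There is an $\varepsilon>0$ such that
$K_1(p,q)\le(1-\varepsilon)/[L\,N_1(p^*)N_1(q)]$ for all $1\le q\le2\le p\le\infty.$
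\end{cor}

By \cite{BGGLT}, these bounds also apply to the constant of factorization through
Hilbert space for operators $\ell_p^n\to\ell_q^m.$
Steinberg's bound, recalled in \cite{BGGLT}, is of a different kind and remains useful
when $p$ and $q$ are close to $2.$

In higher rank the behaviour of the coefficients changes.
The first part of the next theorem is the main step in Haagerup's bound for the complex
Grothendieck constant (see \cite{FLZ} for a simplified proof).
The second part plays the same role for the quaternions.

\begin{Thm}[\cite{Haa}, \cite{FLL}]\label{ThmB}
Let $a=b=0.$ Then $c_k\le0$ for all $k\ge3$ if $r=2$ {\rm(Haagerup)} or $r=4$
{\rm(Friedland, Lai and Lim)}.
\end{Thm}

Friedland, Lai and Lim found the same signs numerically among the first hundred
coefficients for $r=6,8,10.$ This leaves the following question.

\begin{prob}\label{prob:2}
Does Theorem \ref{ThmB} hold for every $r\ge2$?
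\end{prob}

The answer is affirmative, and the restriction $a=b=0$ is unnecessary.

\begin{thm}\label{thm:high}
Let $r\ge2$ be real and $0\le a,b\le1.$ Then $c_k\le0$ for all $k\ge3.$
\end{thm}

\begin{cor}\label{cor:closed}
Suppose that $r\ge2$ is an integer, or that $r=1$ and $1-7(a+b)+9ab\le0.$
Let $t$ be the root in $(0,1]$ of $2f(t)=1+t.$ Then $\rho_r(a,b)=(1+t)/2$ and
$$
K_r(p,q)\le\frac{2r}{(1+t)\,N_r(p^*)\,N_r(q)}.
$$
\end{cor}

For $(p,q)=(\infty,1)$ the right-hand side of \eqref{eq:round} was tabulated for $r\le10$
by Bri\"et, Oliveira and Vallentin \cite{BOV}, using the series $\hat\varphi.$
Corollary \ref{cor:closed} does not lower those numbers; for $r\ge2$ it expresses each of them
by a single equation of Haagerup's type.
Haagerup's own bound has recently been improved by mixed rounding schemes \cite{HJM1}.

We follow Sugawa, Wang and Wu \cite{SWW} in using Lemma \ref{lem:Kust} below.
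To prove universal convexity of shifted hypergeometric functions, they write the
pre-Schwarzian derivative in terms of one quotient of contiguous functions, and draw
its positivity from the fact that the quotient generates a totally monotone sequence.
For $r=1$ the hypergeometric equation gives a similar formula for $f''/f',$ which we write in the image plane.
There it leads to a polynomial differential system with nonnegative coefficients, similar to
the classical one for the tangent and the secant.
For $r\ge2$ total monotonicity of the quotient controls $f$ on the slit plane, and we
combine this with the contour integral and the monotone weight argument of Haagerup \cite{Haa}.
Apart from the evaluation of a few elementary constants, no numerical computation is used.

\section{Some lemmas}

Unless otherwise stated we assume $\kappa>0,$ so that $0<\alpha,\beta\le1/2$ and $f(1)>1.$
The coefficients of $f$ satisfy
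\begin{equation}\label{eq:rec}
f_{k+2}=\frac{(k-a)(k-b)}{(k+1)(k+1+r)}\,f_k,\quad f_1=1.
\end{equation}
Equivalently, with $\Theta=z\,d/dz,$
\begin{equation}\label{eq:ode}
(z^2-1)\Theta^2f=(\sigma z^2+r-2)\Theta f-(\mu z^2+r-1)f.
\end{equation}
Reversion of the series gives
\begin{equation}\label{eq:low}
c_3=-f_3,\quad c_5=3f_3^2-f_5\aand c_7=-f_7+8f_3f_5-12f_3^3.
\end{equation}

Let $\T$ be the class of functions $\int_0^1(1-t\zeta)^{-1}d\nu(t),$ $\zeta\in\Lambda,$
where $\nu$ is a probability measure on $[0,1].$
Its members have nonnegative imaginary part on the upper half-plane.
The following result is also the basic tool of \cite{SWW}.

\begin{lem}[{\cite[Thm.~1.5]{Kus}}]\label{lem:Kust}
If $0\le\alpha,\beta\le\gamma$ and $\gamma>0,$ then
$$
h(\zeta)=\frac{\Gauss(\alpha+1,\beta;\gamma;\zeta)}{\Gauss(\alpha,\beta;\gamma;\zeta)}
$$
belongs to $\T.$
\end{lem}

A comparison of coefficients shows that
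\begin{equation}\label{eq:star}
\frac{zf'(z)}{f(z)}=a+(1-a)h(z^2).
\end{equation}

The function $f$ is analytic on $\Omega=\{z:z^2\in\Lambda\}.$
Put $m=\gamma-\beta-1=(r-1+b)/2\ge0.$ By Euler's integral \cite[Thm.~2.2.1]{AAR},
$$
f(z)=\frac{c_*z}2\int_0^1 v^{\beta-1}(1-v)^m(1-vz^2)^{-\alpha}dv,\quad
c_*=\frac{2\Gamma(\gamma)}{\Gamma(\beta)\Gamma(\gamma-\beta)}.
$$
Since $\alpha<1,$ $f$ is continuous up to either side of the slits.
Substituting $v=s^2/x^2,$ we obtain for $x\ge1$
\begin{equation}\label{eq:PQ}
f(x+i0)=c_*\big(P(x)+\omega Q(x)\big),\quad \omega=e^{i\pi\alpha},
\end{equation}
where
\begin{align*}
P(x)&=x^b\int_0^1s^{-b}(1-s^2)^{-\alpha}(1-s^2/x^2)^m\,ds,\\
Q(x)&=x^b\int_1^xs^{-b}(s^2-1)^{-\alpha}(1-s^2/x^2)^m\,ds.
\end{align*}

\begin{lem}\label{lem:slit}
The following hold.
\begin{enumerate}
\item[(i)] $f$ has no zeros in $\Omega\setminus\{0\},$ and $|f(z)|\ge|f(i|z|)|$ on $\Omega.$
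\item[(ii)] $|f(iX)|\ge c_*Q(X)$ for $X\ge1.$ Moreover, $X^{-b}|f(iX)|$ is increasing
and $|f(iX)|\to\infty$ as $X\to+\infty.$
\item[(iii)] $\varphi$ is analytic on the disk $|w|<f(1).$
\item[(iv)] For odd $k$ and $X>1,$
$$
-\frac{\pi k}2\,c_*^k\,c_k\ge J(X)-\frac\pi2X\left|\frac{f(iX)}{c_*}\right|^{-k},
\quad J(X)=-\Im\int_1^X\frac{dx}{(P+\omega Q)^k}.
$$
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:star} and Lemma \ref{lem:Kust}, $zf'/f$ is analytic on $\Omega,$ so $f$ vanishes
only at $0.$ For $z=Xe^{i\psi}$ with $0<\psi<\pi/2,$ we have
$\partial_\psi\log|f|=-(1-a)\Im h(z^2)\le0.$ By symmetry this proves (i).

Euler's integral gives
$$
|f(iX)|=c_*X^b\int_0^Xv^{-b}(1+v^2)^{-\alpha}(1-v^2/X^2)^m\,dv.
$$
The last integral increases with $X,$ and it is unbounded if $b=0.$
The substitution $s^2=1+v^2$ turns the integrand of $Q(X)$ into
$$
\Big(\frac{v^2}{1+v^2}\Big)^{\sigma/2}v^{-b}(1+v^2)^{-\alpha}\Big(1-\frac{1+v^2}{X^2}\Big)^m,
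\quad 0<v<\sqrt{X^2-1}.
$$
Hence (ii) follows.

Since $\cos\pi\alpha\ge0$ and $P$ is nondecreasing, $|f|\ge c_*P(1)=f(1)$ on the slits.
By (i) and (ii), the same bound holds on $|z|=X$ for large $X.$
Rouch\'e's theorem now shows that every $w$ with $|w|<f(1)$ is taken exactly once
by $f$ on $\Omega,$ which proves (iii).

Finally, Lagrange's formula says that $kc_k$ is the residue of $f^{-k}$ at $0.$
Integrate over the boundary of $\Omega\cap\{|z|<X\}.$ By symmetry,
$kc_k=(2/\pi)\Im\int f^{-k}dz,$ where the path runs from $1$ to $X$ along the upper side of
the slit and then along the quarter circle to $iX.$
We estimate the integral over the arc by (i) and obtain (iv).
\end{proof}

The next lemma is Krivine's argument \cite{Kri}.
It is proved in \cite{BGGLT} for $r=1$ and in \cite{BOV} for $a=b=0.$
We include the common generalization for completeness.

\begin{lem}\label{lem:round}
The inequality \eqref{eq:round} holds for every positive integer $r$ and all
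$1\le q\le2\le p\le\infty.$
\end{lem}

\begin{proof}
Let $g,g'$ be standard Gaussian vectors in $\R^r$ with correlation $t\in[-1,1].$
We first show that
\begin{equation}\label{eq:gauss}
\E\big\langle|g|^{b-1}g,\,|g'|^{a-1}g'\big\rangle=\frac1r\,N_r(q)^q\,N_r(p^*)^{p^*}f(t).
\end{equation}
In terms of Laguerre polynomials, $g_1L_n^{(\gamma-1)}(|g|^2/2)$ is a Hermite eigenfunction of
degree $2n+1,$ with squared norm $(\gamma)_n/n!.$
In the space $L^2(s^{\gamma-1}e^{-s}ds)$ we have
$$
s^{-\alpha}=\frac{\Gamma(\gamma-\alpha)}{\Gamma(\gamma)}
\sum_{n=0}^\infty\frac{(\alpha)_n}{(\gamma)_n}L_n^{(\gamma-1)}(s),
$$
and likewise for $s^{-\beta}.$
Mehler's formula therefore shows that the left-hand side of \eqref{eq:gauss} is a constant
multiple of $f(t).$ The coefficient of $t$ is $\E|g|^{1+a}\,\E|g|^{1+b}/r,$
which gives \eqref{eq:gauss}.

Take vectors $u_i=|u_i|\hat u_i$ and $v_j=|v_j|\hat v_j$ of any dimension, admissible in the
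definition of $\|M\|_{(\infty)},$ with $\hat u_i,\hat v_j$ of unit length.
Since $\hat\varphi(\rho)=1,$ the vectors
$$
u_i'=\bigoplus_k\operatorname{sgn}(c_k)|c_k\rho^k|^{1/2}\hat u_i^{\otimes k}
\aand
v_j'=\bigoplus_k|c_k\rho^k|^{1/2}\hat v_j^{\otimes k}
$$
have unit length. Moreover,
$f(\langle u_i',v_j'\rangle)=f(\varphi(\rho\langle\hat u_i,\hat v_j\rangle))
=\rho\langle\hat u_i,\hat v_j\rangle.$
Let $\mathcal G$ be a standard Gaussian matrix mapping their span to $\R^r,$ and put
$$
U_i=|u_i|\,|\mathcal Gu_i'|^{b-1}\mathcal Gu_i'\aand
V_j=|v_j|\,|\mathcal Gv_j'|^{a-1}\mathcal Gv_j'.
$$
By \eqref{eq:gauss},
$\E\langle U_i,V_j\rangle=(\rho/r)N_r(q)^qN_r(p^*)^{p^*}\langle u_i,v_j\rangle.$
Since $q^*\ge2$ and $bq^*=q$ for $q>1,$ the $L^2$ norm of the random variable
$\|(|U_i|)\|_{q^*}$ is at most $N_r(q)^{q-1}.$ This is also clear for $q=1.$
Similarly, the $L^2$ norm of $\|(|V_j|)\|_p$ is at most $N_r(p^*)^{p^*-1}.$
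The Cauchy--Schwarz inequality gives
$$
\E\sum_{i,j}M_{ij}\langle U_i,V_j\rangle\le\|M\|_{(r)}\,N_r(q)^{q-1}N_r(p^*)^{p^*-1},
$$
and \eqref{eq:round} follows. The proof also applies when $\kappa=0.$
\end{proof}

We turn to the pre-Schwarzian derivative for $r=1.$
In this case \eqref{eq:ode} reads $(1-z^2)f''=(1-\sigma)zf'+\mu f.$ Thus, by \eqref{eq:star},
\begin{equation}\label{eq:preS}
\frac{f''(z)}{f'(z)}=\frac{z}{1-z^2}\left(1-\sigma+\frac{\mu}{a+(1-a)h(z^2)}\right).
\end{equation}
We substitute $z=\varphi(w)$ and introduce the power series
$$
y=\varphi',\quad S=\frac{y^2}{1-\varphi^2},\quad T=\frac{\varphi y}{1-\varphi^2},\quad
V=wS,\quad Z=\frac{y}{1-\varphi^2}.
$$
The quotient $f/(zf')$ becomes $V/T,$ and \eqref{eq:preS} takes the form
\begin{equation}\label{eq:B}
B:=-\frac{y'}y=\frac{f''(\varphi)}{f'(\varphi)^2}=(1-\sigma)T+\mu V.
\end{equation}
We also put
$$
A=T-V\aand H=T-B=\sigma T-\mu V=\sigma A+\tau V.
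$$
At $w=0$ we have $y=S=Z=1,$ while $T,V,A,B,H$ vanish.

We write $[F]_n$ for the coefficient of $w^n$ in a power series $F,$ and $F\ll G$ if
$[F]_n\le[G]_n$ for all $n.$ The series with coefficients $|[F]_n|$ is denoted by $|F|.$

\begin{lem}\label{lem:system}
Let $r=1.$ Then
\begin{gather}
S'=2HS,\quad T'=S+(T+H)T,\quad V'=S+2HV,\label{eq:sys}\\
A'=(1+\sigma)A^2+(2-\mu)AV+\kappa V^2.\label{eq:A}
\end{gather}
Moreover, $S\gg1,$ $w\ll V\ll T,$ $0\ll H\ll\sigma T$ and $w^2T\ll3T.$
If $\sigma\le1,$ then also
\begin{equation}\label{eq:maj}
|y|\ll\frac ZS\aand \frac ZS\gg1+\frac\kappa2w^2.
\end{equation}
\end{lem}

\begin{proof}
The relations \eqref{eq:sys} follow from $y'=-By$ and $(1-\varphi^2)'=-2T(1-\varphi^2).$
Hence $A'=T^2+H(T-2V),$ which is \eqref{eq:A}.
As $H=\sigma A+\tau V,$ the derivatives of $S,V,A$ are polynomials in $S,V,A$ with nonnegative
coefficients. Induction on the degree shows that $S,V,A\gg0.$
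This yields all the stated inequalities for $S,V,H.$

The series $D=T-w-w^2T/3$ satisfies $D(0)=0$ and
$$
D'=(S-1)+wH+\tfrac13wA+(T+H)D.
$$
The same induction gives $D\gg0,$ and so $w^2T\ll3T.$

If $\sigma\le1,$ then $B=(1-\sigma)A+\kappa V\gg\kappa w.$
Since $y=\exp(-\int_0^wB)$ and $Z/S=1/y=\exp\int_0^wB,$ we obtain \eqref{eq:maj}.
\end{proof}

The last two lemmas will be used for $r\ge2.$
A dot denotes the derivative with respect to $\log x.$

\begin{lem}\label{lem:abel}
Let $G_0$ be positive and nonincreasing on $(x_0,X].$ Let $\Sigma\ge0$ be absolutely continuous on
$[x_0,X]$ with $\Sigma(x_0)=0,$ and let $G_0\Sigma'$ be integrable. Then
$\int_{x_0}^XG_0\Sigma'\,dx\ge G_0(X)\Sigma(X).$
\end{lem}

\begin{proof}
Almost everywhere, $G_0-G_0(X)$ is a superposition with nonnegative weights of the indicator
functions of intervals $(x_0,x).$ Apply Fubini's theorem.
\end{proof}

\begin{lem}\label{lem:PQ}
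Let $r\ge2$ and $0\le b\le a<1/8.$ Then
\begin{equation}\label{eq:ell}
\sigma+7\,\frac{\dot P}P\ge\min\Big\{1,\ \frac{7m}{x^2+m}\Big\},\quad x>1,
\end{equation}
and
\begin{equation}\label{eq:R}
\frac{Q(x)}{P(x)}\ge\frac25+\frac s2\quad\text{for}\quad x=\sqrt{6m}\,e^s,\ s\ge0.
\end{equation}
\end{lem}

\begin{proof}
Note that $m\ge1/2.$ Let $\E$ denote the mean with respect to the normalized weight
$v^{\beta-1}(1-v)^{-\alpha}(1-v/x^2)^m$ on $(0,1).$
Then $\dot P/P=b+2m\,\E[v/(x^2-v)].$
Integrating the derivative of $v^\beta(1-v)^{1-\alpha}(1-v/x^2)^m$ over $(0,1),$ we find
$$
\beta=\E\Big[(\beta+1-\alpha)v+\frac{mv(1-v)}{x^2-v}\Big]
\le\Big(1+\frac a2\Big)(x^2+m)\,\E\Big[\frac v{x^2-v}\Big],
$$
since $\beta+1-\alpha=1+(a-b)/2.$ With $\xi=m/(x^2+m)$ it follows that
$$
\frac{\dot P}P\ge b+\frac{(1-b)\xi}{1+a/2}\ge\Big(1-\frac a2\Big)\xi.
$$
Hence $\sigma+7\dot P/P\ge a+(1-a/2)\min\{1,7\xi\},$ which implies \eqref{eq:ell}.

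For \eqref{eq:R} we write $P_0=x^{-b}P$ and $Q_0=x^{-b}Q.$ First,
$$
P_0\le\int_0^{\pi/2}\frac{\cos^a\psi}{\sin^b\psi}\,d\psi\le\int_0^{\pi/2}\cot^b\psi\,d\psi
=\frac{\pi}{2\cos(\pi b/2)}<1.61.
$$
Next, $u^{-b}(u^2-1)^{-\alpha}\ge1/u$ for $u>1.$ Therefore, for $x\ge\sqrt{6m},$
$$
\dot Q_0\ge\int_1^x\frac{2mu}{x^2}\Big(1-\frac{u^2}{x^2}\Big)^{m-1}du
=(1-x^{-2})^m\ge\sqrt{2/3}>0.81.
$$
Finally, for $1<u<\sqrt3$ we have
$$
\Big(1-\frac{u^2}{6m}\Big)^m\ge\Big(1-\frac{u^2}3\Big)^{1/2}\aand
u^{-b}(u^2-1)^{-\alpha}\ge\frac{(1-u^{-2})^{1/16}}{\sqrt{u^2-1}}.
$$
The substitution $u^2=1+2\sin^2\psi$ then gives
$$
Q_0(\sqrt{6m})\ge\frac2{\sqrt3}\int_0^{\pi/2}
(2\sin^2\psi)^{1/16}(1+2\sin^2\psi)^{-9/16}\cos^2\psi\,d\psi.
$$
For the probability measure $(4/\pi)\cos^2\psi\,d\psi,$ the mean of $2\sin^2\psi$ is $1/2$ and
the mean of $\log(2\sin^2\psi)$ is $-\log(2e).$ By Jensen's inequality,
$$
Q_0(\sqrt{6m})\ge\frac{\pi}{2\sqrt3}\,(2e)^{-1/16}(3/2)^{-9/16}>0.649.
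$$
Thus $Q/P\ge(0.649+0.81s)/1.61,$ and \eqref{eq:R} follows.
\end{proof}

\section{Proofs of the main results}

We begin with $r=1$ and keep the notation of Lemma \ref{lem:system}.
When $\varphi$ is far enough from the sine, the sign of the pre-Schwarzian derivative passes to
all derivatives of $\varphi.$

\begin{prop}\label{prop:far}
Let $r=1$ and $0<\kappa\le2/3.$ Then $c_k\le0$ for all $k\ge3.$
\end{prop}

\begin{proof}
Put $\eta=\tau/\kappa\ge1/2$ and $C=\mu A/\kappa,$ so that $H=\eta B+C.$
From \eqref{eq:B}, \eqref{eq:sys} and $T=B+H$ we obtain
$$
B'=\kappa S+(1-\sigma)B^2+(3-\sigma)BH\aand
H'=\tau S+\sigma B^2+\sigma BH+2H^2.
$$
In the variables $S,B,C$ the system therefore reads
\begin{align*}
S'&=2(\eta B+C)S,\\
B'&=\kappa S+\lambda_1B^2+(3-\sigma)BC,\\
C'&=(\mu/\kappa^2)B^2+\lambda_2BC+2C^2,
\end{align*}
where $\lambda_1=1-\sigma+(3-\sigma)\eta$ and $\lambda_2=\sigma+\eta+\sigma\eta.$
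We have $\lambda_1\ge1.$ This is clear if $\sigma\le1,$ while for $\sigma>1$ it follows from
$\kappa\le(1-\sigma/2)^2\le1/4,$ which gives $\eta\ge3.$

Let $\mathcal M$ be the set of finite sums, with nonnegative weights, of the monomials
$yS^iB^jC^l$ with $i,j,l\ge0$ and $i+j\ge1.$
Since $y'=-By,$ the derivative of such a monomial is
\begin{multline*}
\big[(2\eta i+\lambda_1j+\lambda_2l-1)B+(2i+(3-\sigma)j+2l)C\big]\,yS^iB^jC^l\\
+\kappa j\,yS^{i+1}B^{j-1}C^l+(\mu l/\kappa^2)\,yS^iB^{j+2}C^{l-1}.
\end{multline*}
As $2\eta i+\lambda_1j\ge1,$ the set $\mathcal M$ is closed under differentiation.
It contains $-\varphi''=yB,$ and all its members are nonnegative at $w=0.$
Hence $\varphi^{(k)}(0)\le0$ for $k\ge2.$
\end{proof}

Near the sine we replace the equation $\varphi''''=\varphi$ by an inequality between coefficients.
Recall that $d_k=k!\,c_k.$ We say that an odd index $j$ is \emph{regular} if
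$d_j\le0$ in the case $j\equiv3,$ and $d_j\le1$ in the case $j\equiv1\pmod4.$

\begin{prop}\label{prop:near}
Let $r=1$ and $\kappa>2/3,$ and put
$$
\theta=(1-2\sigma)\big[(1-\sigma)(1-3\sigma)+4\mu\big].
$$
Then $0\le\theta\le1.$ If $k\ge5$ is odd and all odd $j<k$ are regular, then
$d_{k+4}\le\theta d_k.$
\end{prop}

\begin{proof}
Since $\mu\le\sigma^2/4,$ we have $2/3<\kappa\le(1-\sigma/2)^2,$ and so $\sigma<3/8.$
The inequality $\tau<1/3$ means $3\sigma-1<3\mu.$ These facts give
\begin{equation}\label{eq:theta}
0\le\theta\le(1-2\sigma)^3\le1-2\sigma.
\end{equation}

Put $u=\mu V.$ By \eqref{eq:B} and \eqref{eq:sys}, we have $y'=-y[(1-\sigma)T+u]$ and
$$
S'=2(\sigma T-u)S,\quad T'=S+(1+\sigma)T^2-Tu,\quad u'=\mu S+2(\sigma T-u)u.
$$
Differentiating twice, we obtain
\begin{align*}
y''&=y\big[-\kappa S-2\sigma(1-\sigma)T^2+(3-5\sigma)Tu+3u^2\big],\\
y'''&=\big[(1-\sigma)(1-7\sigma)+4\mu(1-2\sigma)\big]\,yST-\nu\,yT^3+E,
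\end{align*}
where $\nu=2\sigma(1-\sigma)(1+3\sigma)$ and
$$
E=y\big[(6-8\sigma+9\mu)Su+(18\sigma-26\sigma^2)T^2u-(15-35\sigma)Tu^2-15u^3\big].
$$
By definition, $yT=\varphi S$ and $yT^2=(Z-y)S.$
Setting $Y=ZST\gg0,$ we thus have $yST=\varphi S^2$ and $yT^3=Y-\varphi S^2.$ Hence
\begin{equation}\label{eq:four}
\varphi''''-\theta\varphi=\theta\,\varphi\,(S^2-1)+E-\nu Y.
\end{equation}
We show that the last term dominates the other two.

Lemma \ref{lem:system} gives $w^2Y\ll3Y$ and
\begin{align*}
|ySu|&\ll\mu ZV\ll\mu Y, &
|yT^2u|&\ll\mu(ZS+Z)V\ll2\mu Y,\\
|yTu^2|&\ll\mu^2w^2Y\ll3\mu^2Y, &
|yu^3|&\ll\mu^3w^2ZSV\ll3\mu^3Y.
\end{align*}
Since $28\sigma-52\sigma^2<3.8$ and $\mu<0.036,$ we conclude that
\begin{equation}\label{eq:E}
|E|\ll\mu\,(6+28\sigma-52\sigma^2+54\mu+45\mu^2)\,Y\ll12\mu Y\ll3\sigma^2Y.
\end{equation}

Next put $e_n=[TS^2]_n.$ By Lemma \ref{lem:system}, $e_{n-2}\le3e_n$ and
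$(S^2)'=4HS^2\ll4\sigma TS^2.$ For odd $j\le k-2$ this gives
$$
0\le[S^2]_{k-j}\le\frac{4\sigma}{k-j}\,e_{k-j-1}\le\frac{4\sigma}{k-j}\,3^{(j-1)/2}e_{k-2}.
$$
We now use the regularity of these indices $j,$ together with $k-1\ge4$ and $k-j\ge2.$ The result is
$$
[\varphi\,(S^2-1)]_k\le\sigma\Big(1+2\sum_{i=1}^\infty\frac{9^i}{(4i+1)!}\Big)e_{k-2}
\le\frac76\,\sigma e_{k-2}.
$$
On the other hand, \eqref{eq:maj} and $\kappa>2/3$ imply
$[Y]_k\ge e_k+e_{k-2}/3\ge2e_{k-2}/3.$ Therefore
$[\varphi\,(S^2-1)]_k\le\frac74\sigma[Y]_k.$
Inserting this, \eqref{eq:theta} and \eqref{eq:E} into \eqref{eq:four}, we arrive at
\begin{align*}
\frac{d_{k+4}-\theta d_k}{k!}
&\le\Big(\frac74\sigma(1-2\sigma)+3\sigma^2-\nu\Big)[Y]_k\\
&=-\sigma\Big(\frac14+\frac92\sigma-6\sigma^2\Big)[Y]_k\le0.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
By \eqref{eq:rec} and \eqref{eq:low}, we have $d_1=1,$ $d_3=-\kappa$ and
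\begin{align*}
d_5&=\kappa\,(1-7\sigma+9\mu),\\
d_7&=-\kappa\,(1-8\sigma+127\sigma^2+34\mu-344\sigma\mu+225\mu^2).
\end{align*}
Since $\mu\le\sigma/2,$ we see that $d_5\le1.$

Part (I) is trivial for $\kappa=0$ and follows from Proposition \ref{prop:far} for
$0<\kappa\le2/3.$ Let $\kappa>2/3.$ Then $\sigma<3/8,$ so that
$344\sigma\mu\le86\sigma^3\le33\sigma^2$ and
$$
-d_7/\kappa\ge1-8\sigma+94\sigma^2>0.
$$
Thus the indices $1,3,5,7$ are regular.
By Proposition \ref{prop:near} and induction, all odd indices are regular and
$d_{k+4}\le\theta d_k$ for every odd $k\ge5.$ As $0\le\theta\le1,$ part (I) follows.

By (I), all $c_k$ with $k\ge3$ are nonpositive if and only if $d_5\le0.$
This proves (II), since $1-7\sigma+9\mu<0$ when $\kappa=0.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rho}]
If $\kappa=0,$ then $\rho=1$ and there is nothing to prove.
Let $\kappa>0$ and $w=L+\tau/40<0.91.$
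As in \cite{BGGLT}, the inequalities of Theorem \ref{thm:one} (I) give
$$
\hat\varphi(w)=2\sum_{c_k>0}c_kw^k-\varphi(w)\le\sinh w+\sin w-\varphi(w).
$$
By \eqref{eq:rec}, $f(t)\le\arcsin t-\tau t^3/6$ for $0\le t\le1.$
Taking $t=\varphi(w),$ we get $t\ge\sin w\ge\sin L>0.77,$ and then
$\arcsin t\ge w+\tau/14.$ Since $w+\tau/14<1,$ it follows that
$\varphi(w)-\sin w\ge(\tau/14)\cos1.$ Hence
$$
\hat\varphi(w)\le1+\frac\tau{40}\cosh0.91-\frac\tau{14}\cos1
\le1+\Big(\frac{1.45}{40}-\frac{0.54}{14}\Big)\tau\le1.
$$
Thus $\rho\ge w.$ The bound for $K_1(p,q)$ follows from Lemma \ref{lem:round}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:neg}]
Grothendieck's inequality for the matrix $(M_{ij}|u_i||v_j|)$ shows that $K_1(p,q)\le K_G.$
By \cite{BMMN}, $K_G<\pi/(2L).$
Since $\tau\ge\max\{a,b\},$ we have $N_1(p^*)N_1(q)\to2/\pi$ as $\tau\to0.$
The assertion therefore holds on some range $\tau\le\tau_0$ with $\tau_0>0.$
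For $\tau\ge\tau_0$ it follows from Theorem \ref{thm:rho}.
\end{proof}

We now treat $r\ge2.$

\begin{prop}\label{prop:high}
Let $r\ge2$ and $\kappa>0.$ Then $c_k\le0$ for all odd $k\ge9.$
\end{prop}

\begin{proof}
The equation \eqref{eq:ode} is real and $\omega$ is not. Hence $P$ and $Q$ in \eqref{eq:PQ} both
solve \eqref{eq:ode} on $(1,\infty).$ Their Wronskian $W=P\dot Q-\dot PQ$ satisfies
$$
\frac{\dot W}W=\sigma+\frac{\sigma+r-2}{x^2-1}\ge\sigma.
$$
The quotient $R=Q/P$ vanishes at $x=1$ and is positive for $x>1.$
Thus $W>0$ and $\dot R=W/P^2>0.$
The integral in Lemma \ref{lem:slit} (iv) can now be written as
$$
J(X)=\int_1^XG(x)\,d\Psi(R(x)),\quad G=\frac{x}{P^k\dot R}=\frac{xP^{2-k}}W,
$$
where
\begin{equation}\label{eq:Psi}
\Psi(R)=-\Im\int_0^R\frac{dv}{(1+\omega v)^k}
=\frac{\sin\pi\alpha+\Im\big[\bar\omega\,(1+\omega R)^{1-k}\big]}{k-1}.
\end{equation}
Since $\dot P/P\ge b\ge0$ and $k\ge9,$ we have
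\begin{equation}\label{eq:G}
\frac{\dot G}G\le1-\sigma-7\,\frac{\dot P}P.
\end{equation}
In the variable $\psi=\arg(1+\omega v),$ which satisfies $0\le\psi<\pi\alpha\le\pi/2,$
$$
\Psi(R)=(\sin\pi\alpha)^{1-k}\int_0^{\arg(1+\omega R)}\sin^{k-2}(\pi\alpha-\psi)\,\sin k\psi\,d\psi.
$$
Lemma \ref{lem:abel} with $\Sigma=(1-\cos k\psi)/k$ shows that $\Psi\ge0.$
As $f$ is symmetric in $a$ and $b,$ we may order these two parameters as we please.

\medskip\noindent
\textbf{Case (I)}: $\max\{a,b\}\ge1/8.$
We may assume $b\ge1/8.$ By \eqref{eq:G}, $\dot G/G\le1-8b\le0.$
Lemma \ref{lem:abel} gives $J(X)\ge0$ for all $X>1.$
Since $kb>1,$ Lemma \ref{lem:slit} (ii) shows that $X|f(iX)|^{-k}\to0$ as $X\to+\infty.$
Thus $c_k\le0$ by Lemma \ref{lem:slit} (iv).

\medskip\noindent
\textbf{Case (II)}: $\max\{a,b\}<1/8.$
We may assume $b\le a.$ Write $x=\sqrt{6m}\,e^s,$ and define
$$
G_1=1\quad(s\le0),\qquad G_1=e^s\Big(\frac{6+e^{-2s}}7\Big)^{7/2}\quad(s\ge0).
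$$
Then $\dot G_1/G_1=\max\{0,1-7m/(x^2+m)\}.$
By \eqref{eq:ell} and \eqref{eq:G}, the function $G_0=G/G_1$ is nonincreasing.
For $s\ge0$ we have $G_1\le e^s$ and
$$
0\le\dot G_1=(6/7)^{7/2}e^s\,(1+e^{-2s}/6)^{5/2}(1-e^{-2s})\le0.6\,e^s.
$$

We shall apply Lemma \ref{lem:abel} to $\Sigma(x)=\int_1^xG_1\,d\Psi(R).$
For $s\le0$ we have $\Sigma=\Psi(R)\ge0.$ For $0\le s\le5$ we put $R_0=2/5+s/2$ and claim that
\begin{equation}\label{eq:D}
|1+\omega R|^{1-k}\le(1+R_0^2)^{-4}\le0.6\,e^{-3s/2}.
\end{equation}
The first inequality follows from \eqref{eq:R}.
For the second, note that the logarithmic derivative of $e^{3s/2}(1+R_0^2)^{-4}$ is
$3/2-4R_0/(1+R_0^2).$ The maximum on $[0,5]$ is therefore attained where
$R_0=(4-\sqrt7)/3$ or where $s=5.$ The two values are less than $0.56$ and $0.24,$ respectively.

We integrate by parts and use \eqref{eq:Psi}, \eqref{eq:D} and
$\sin\pi\alpha\ge\cos(\pi/16)>0.98.$ For $0\le s\le5$ this gives
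$$
(k-1)\Sigma\ge\sin\pi\alpha-0.6\,e^{-s/2}-0.36\int_0^se^{-v/2}dv\ge0.98-0.72=0.26.
$$
By Lemma \ref{lem:abel}, for every $X=\sqrt{6m}\,e^s$ with $0\le s\le5,$
\begin{equation}\label{eq:main}
J(X)\ge\frac{0.26}{k-1}\,G_0(X).
\end{equation}

It remains to choose $X.$ By \eqref{eq:R}, $R\ge2.4$ for $s\ge4,$ and so
$$
\int_4^5\dot RR^{-k}ds\le\frac{2.4^{-8}}{k-1}<\frac1{1100(k-1)}.
$$
We take $X$ with $4\le s\le5$ at which the integrand does not exceed this bound.
There $G_1\le0.4+0.6\,e^5<90.$ By Lemma \ref{lem:slit} (ii),
$$
\frac\pi2X\left|\frac{f(iX)}{c_*}\right|^{-k}\le\frac\pi2XQ(X)^{-k}
=\frac\pi2\,G_0G_1\dot RR^{-k}<\frac{0.13}{k-1}\,G_0(X).
$$
Together with \eqref{eq:main} and Lemma \ref{lem:slit} (iv), this gives $c_k<0.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}]
We may assume $\kappa>0.$ Since $c_3=-f_3<0,$ Proposition \ref{prop:high} leaves only $k=5$ and $k=7.$
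Put $\lambda=f_5/f_3^2$ and $\lambda'=f_7/(f_3f_5).$
As $\alpha,\beta\le1/2$ and $\gamma\ge2,$ we have
$$
\lambda=\frac{(\alpha+1)(\beta+1)\gamma}{2\alpha\beta(\gamma+1)}\ge3\aand
\frac{\lambda'}\lambda=\frac{2(\alpha+2)(\beta+2)(\gamma+1)}{3(\alpha+1)(\beta+1)(\gamma+2)}
\ge\frac{25}{18}>\frac43.
$$
By \eqref{eq:low}, $c_5=f_3^2(3-\lambda)\le0$ and
$$
c_7=-f_3^3(\lambda\lambda'-8\lambda+12)<-\tfrac43f_3^3(\lambda-3)^2\le0.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:closed}]
By Theorems \ref{thm:one} (II) and \ref{thm:high}, $\hat\varphi(w)=2w-\varphi(w).$
Thus $t=\varphi(\rho)\in(0,1]$ satisfies $2f(t)-t=1.$
This root is unique because $2f(t)-t$ is strictly increasing.
Hence $\rho=f(t)=(1+t)/2,$ and Lemma \ref{lem:round} completes the proof.
\end{proof}

\end{document}
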